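# Closed walks and three-cycles: a short proof of Fried's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fried proved that the Hurwitz space of degree $n\ge5$ covers of the sphere with $r$ three-cycles as branch cycles is connected if $r=n-1$, and has two components, separated by the spin lifting invariant, if $r\ge n$. We give a short elementary proof, for both inner and absolute spaces, and also treat $n=4$. Reading the 3-cycle $(0\,a\,b)$ as a step from $a$ to $b$, we braid every tuple into a closed walk with at most one exceptional step. The presence or absence of that step determines the component.

## 1. Introduction

Let $S_n$ act on the right on $\Omega=\{0,1,\dots,n-1\}$. Let $\mathrm{Ni}(n,r)$ be the set of $r$-tuples of 3-cycles that have product 1 and generate $A_n$. Write $g^h=h^{-1}gh$. The braid group acts on $\mathrm{Ni}(n,r)$ through the *moves*
$$(\dots,g,h,\dots)\longleftrightarrow(\dots,h,g^h,\dots).$$

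The Hurwitz spaces $\mathcal H^{\rm in}_{n,r}$ and $\mathcal H^{\rm abs}_{n,r}$ are the unramified covers of the space of $r$-point subsets of $\mathbb P^1$ with fibres $\mathrm{Ni}(n,r)/A_n$ and $\mathrm{Ni}(n,r)/S_n$, and with monodromy given by these moves [FV]. Their components are therefore the braid orbits on these two sets.

A 3-cycle $g\in A_n\subset \mathrm{SO}(n)$ has a unique lift $\hat g\in\mathrm{Spin}(n)$ of order 3. The *lifting invariant*
$$s(g_1,\dots,g_r)=\hat g_1\cdots\hat g_r\in\{\pm1\}$$
is preserved by moves, because $\hat h^{-1}\hat g\hat h$ is the order 3 lift of $g^h$.

**Theorem A** (Fried [F, Theorems 1.2 and 1.3]). *Let $n\ge5$.*

1. *If $r=n-1$, then $\mathcal H^{\rm in}_{n,r}$ and $\mathcal H^{\rm abs}_{n,r}$ each have exactly one component, and $s=(-1)^{n-1}$.*
2. *If $r\ge n$, each has exactly two components, one with $s=1$ and one with $s=-1$.*
3. *In both cases each inner component maps to the corresponding absolute component with degree 2.*

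The group $A_4$ has two classes of 3-cycles. Call the class of $(0\,1\,2)$ positive and the other negative. A tuple has *type* $(p,q)$ if it has $p$ positive and $q$ negative entries. Moves preserve the type. Product 1 forces $p\equiv q \pmod 3$, as one sees in the quotient $\mathbb Z/3$ of $A_4$.

**Theorem B** (Fried [F, §3.3]). *Let $p,q\ge0$, $p\equiv q\pmod 3$ and $r=p+q\ge3$. The tuples of type $(p,q)$ in $\mathrm{Ni}(4,r)$ form one braid orbit, with $s=-1$, if $r=3$. They form two orbits, separated by $s$, if $r\ge4$. The same counts hold for inner and absolute classes.*

### Previous work

The only proof for all $n$ and $r$ that I know is Fried's [F, §§2–4]. It is a double induction with normal forms depending on the parities of $n$ and $r$, and a case analysis of their juxtapositions. It rests on a separate induction for $A_4$ and on orbit computations for 4-tuples in $A_4$ and $A_5$. Some of these involve 5-cycles and are taken from Bailey–Fried [BF].

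Other results cover parts of the statement.

- Serre [S] computed $s$ in genus zero, which here means $r=n-1$.
- Liu and Osserman [LO] proved irreducibility of all genus zero pure-cycle absolute spaces, using limit linear series.
- James, Magaard and Shpectorov [JMS] treated all ramification types for $A_5$.
- Theorems of Conway–Parker type [FV, Appendix], [W] describe the orbits when $r$ is sufficiently large in terms of $n$.

### What is new

The theorems are Fried's, and the contribution here is the proof. We represent tuples by walks and manipulate them with three local rules (Lemma 2), each checked in a few moves. This replaces the lists of normal forms and all the orbit computations. The proof of Theorem A does not use Theorem B. The only outside result needed to classify the orbits is Jordan's theorem that a primitive group containing a 3-cycle contains the alternating group [Wi, Theorem 13.3].

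We keep Fried's idea of multiplying two adjacent entries and later re-expanding them. Lemma 3 is a form of his Coalescing Lemma, with a shorter proof in the spirit of Clebsch's argument for transpositions. Lemma 1 is standard (compare [F, §2.4]). Both are proved below. As in [S], we compute $s$ in the Clifford algebra.

## 2. Words

We write tuples of 3-cycles as *words* and call their entries *letters*. Juxtaposition and powers of words mean concatenation, and $\bar g$ means $g^{-1}$. For a word $u$, let $\pi(u)$ be its product, $G(u)$ the group generated by its letters, and $u^\gamma$ its letterwise conjugate. The *support* of $u$ is the set of points moved by $G(u)$. We call $u$ *closed* if $\pi(u)=1$.

Write $u\sim v$ if $u$ and $v$ are related by moves. Moves preserve $\pi$ and $G$. Passing one word across another gives
$$uv\sim v\,u^{\pi(v)},\qquad uv\sim v^{\pi(u)^{-1}}u. \tag{1}$$

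**Lemma 1.** *Let $u$ be closed and let $v$ be any word.*

(a) *$uv\sim vu$, and $u$ is equivalent to each of its cyclic rotations.*

(b) *$uv\sim u^\gamma v$ whenever $\gamma\in G(u)$ or $\gamma\in G(v)$.*

*Proof.* Part (a) follows from (1): for the rotation, if $u=gu'$ then $\pi(u')=\bar g$, so $gu'\sim u'g$.

In (b) it suffices to take $\gamma$ to be a letter $g$. If $g$ occurs in $u$, rotate $u$ to $gu'$. Then $gu'\sim u'g\sim g\,u'^g=(gu')^g$. If $g$ occurs in $v$, use (a) to place $u$ just before $g$, apply $ug\sim g\,u^g$, and use (a) to move $u^g$ back. ∎

A transitive group generated by 3-cycles is the alternating group. Indeed, a 3-cycle moves too few points to permute blocks of size at least 2 nontrivially. So the group is primitive, and Jordan's theorem applies. In particular, *if all letters of $u$ move a common point, then $G(u)$ is the alternating group on the support of $u$.*

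## 3. Walks

Call $0$ the *centre* and the other points *vertices*. For distinct vertices $a,b$ put
$$[a,b]=(0\,a\,b).$$
This is the product of the transpositions $(0\,a)$ and $(0\,b)$. There are two kinds of *step* from $a$ to $b$, both with product $[a,b]$:

- the *light* step $a\to b$ is the one-letter word $[a,b]$;
- the *heavy* step $a\Rightarrow b$ is the two-letter word $[b,a][b,a]$.

A *walk* is a nonempty concatenation of steps, each starting where the previous one ends. A walk from $a$ to $b$ has product $(0\,a)(0\,b)$. A *circuit* is a walk that ends where it starts, so it is a closed word. A walk is *light* if all its steps are.

Any other point can serve as the centre in the same way. Conjugating a circuit gives a circuit, possibly with another centre.

**Lemma 2** (three rules). *In each rule, assume that every displayed step joins distinct vertices.*

(A) *If $u$ is a walk from $b$ to $c$, where $b\ne c$, and if $a\ne d$, then*
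$$[a,b]\,u\,[c,d]\ \sim\ [a,d]\,[c,b]\,u.$$

(B) *If $a\ne c$, then*
$$(a\Rightarrow b\to c)\ \sim\ [c,b][b,a][c,a]\ \sim\ (a\to b\Rightarrow c).$$

(C) *The walk $a\Rightarrow b\Rightarrow c$ is equivalent to a light walk from $a$ to $c$.*

Thus (A) cuts a circuit out of a walk or splices one in, (B) slides a heavy step, and (C) cancels two adjacent heavy steps.

*Proof.* (A) If $a=c$, commute the closed word $[a,b]u$ with $[a,d]$. If $b=d$, rotate the closed word $u[c,b]$. Otherwise $a,b,c,d$ are distinct. Then (1) gives $u\,[c,d]\sim(c\,b\,d)\,u$, and two moves give
$$(0\,a\,b)(c\,b\,d)\sim(c\,b\,d)(0\,a\,d)\sim(0\,a\,d)(0\,c\,b).$$

(B) Put $f=[c,b]$, $g=[b,a]$ and $h=[a,c]$. The word $fgh$ is closed, and $g^f=h$, $h^g=f$, $f^h=g$. Hence
$$gg\bar f\sim g\bar hg\sim\bar hfg\sim fg\bar h\sim f\bar hf\sim\bar gff.$$
The middle equivalence is (1), since $\pi(fg)=\bar h$. The others are single moves. The first, fourth and last words are those in (B).

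(C) If $a=c$, the four letters commute and can be reordered as $a\to b\to a\to b\to a$. Otherwise, in the notation of (B), two moves and a rotation of $ghf$ give
$$ggff\sim gfhf\sim hghf\sim hfgh=(a\to c\to b\to a\to c).\qquad∎$$

## 4. Every tuple is equivalent to a circuit

**Lemma 3.** *A nonempty closed word is equivalent to one whose first two letters have one of these shapes:*

(i) $g\bar g$;

(ii) $gg$, *with product* $\bar g$;

(iii) $(x\,a\,b)(x\,c\,a)$, *with $x,a,b,c$ distinct and product* $(a\,b\,c)$.

*Proof.* Fix a point $x$ of the support, and take an equivalent word with the fewest letters moving $x$. There are at least two such letters, since the product is 1. If a letter $k$ fixes $x$, the move $kg\sim g^{\bar k}k$ does not change their number. So we may assume they all come first.

Let the first two be $g=(x\,a\,b)$ and $h=(x\,c\,d)$. Since $gh\sim h\,g^h$ and $gh\sim h^{\bar g}g$, minimality forces both $g^h$ and $h^{\bar g}$ to move $x$. This says that $d\in\{a,b\}$ and $a\in\{c,d\}$. If $d\neq a$, then $d=b$ and $c=a$, which is (ii). If $d=a$, we have (i) when $c=b$ and (iii) otherwise. ∎

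**Proposition 4.** *Every $w\in\mathrm{Ni}(n,r)$ is equivalent to a circuit with centre $0$.*

*Proof.* **Step 1: every closed word is equivalent to a concatenation of circuits, with possibly different centres.**

We induct on the length, starting from the empty word. By Lemma 3 we may take the word to be $uv$, where $u$ has shape (i), (ii) or (iii). In case (i), $u$ is a circuit and induction applies to $v$.

In the other cases $k=\pi(u)$ is a 3-cycle. By induction, some sequence of moves turns the shorter closed word $kv$ into a concatenation of circuits. By (1) we can perform the same moves on $uv$, treating $u$ as a single block in place of $k$. The block changes only by conjugation. We obtain a concatenation of circuits in which one letter has been replaced by a block of shape (ii) or (iii) with the same product.

Relabel so that the affected circuit has centre $0$, and let the replaced letter be $[a,b]$. A block of shape (ii) is then $a\Rightarrow b$. For shape (iii), note that two moves conjugate a two-letter word by its product, which here permutes $0,a,b$ cyclically. So the block is equivalent to
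$$(x\,0\,a)(x\,b\,0)=(a\to x\to b)$$
for some $x\notin\{0,a,b\}$.

If the replaced letter was a light step, we therefore still have a circuit. Otherwise it was half of the heavy step $b\Rightarrow a$. By (1) the block commutes with the other half, so this step becomes either
$$[b,a][b,a][a,b]\sim(b\to a\to b\to a)$$
or, by (B),
$$[a,x][x,b][a,b]\sim(b\Rightarrow x\to a).$$
Again we have a circuit.

**Step 2: two circuits whose supports meet can be merged into one.**

The group of a circuit is transitive on its support. By Lemma 1(b) we may therefore conjugate each circuit so that both have the same centre. If they now share a vertex, rotate both to start there and concatenate them.

If they share no vertex, use (C) if necessary to give each a light step. Rotate them to $u'\,[a,d]$ and $[c,b]\,u$, where $[a,d]$ and $[c,b]$ are light steps. By (A), their concatenation is equivalent to the circuit $u'\,[a,b]\,u\,[c,d]$.

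Now apply Step 1 to $w$. Circuits commute by Lemma 1(a), so we can merge them until their supports are disjoint. As $G(w)$ is transitive, only one circuit remains. Lemma 1(b) moves its centre to $0$. ∎

From now on the centre is $0$. A circuit lies in $\mathrm{Ni}(n,r)$ exactly when it has $r$ letters and visits all $n-1$ vertices.

**Proposition 5.** *If $n\ge4$, every $w\in\mathrm{Ni}(n,r)$ is equivalent to a circuit with at most one heavy step.*

*Proof.* Consider the circuits equivalent to $w$ with the fewest heavy steps, and suppose that number is at least two. Among these circuits, choose one and a heavy step $a\Rightarrow b$ in it so as to minimise the *gap*: the number of light steps before the next heavy step, read cyclically. Rotate the circuit to begin with $a\Rightarrow b$.

By (C) the gap is positive. The next step is $b\to a$, since otherwise (B) would shorten the gap. So the circuit begins with the closed word
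$$T=(a\Rightarrow b\to a)=[b,a]^3.$$
There are three possibilities for the step after $T$. In each we shorten the gap without adding heavy steps, which is a contradiction.

- *It is light, say $a\to d$.* Conjugation by $[a,d]^{-1}$ sends $a$ to $0$ and $0$ to $d$. It therefore turns $[b,a]$ into $[d,e]$ for some $e$. By Lemma 1,
$$T\,[a,d]\sim[a,d]\,[d,e]^3=(a\to d\to e\Rightarrow d).$$
- *It is $a\Rightarrow d$ with $d\ne b$.* Apply (B) to $b\to a\Rightarrow d$.
- *It is $a\Rightarrow b$.* Deleting $T$ leaves a circuit through all the vertices, whose group is $A_n$. Choose a third vertex $c$. By Lemma 1 we may conjugate $T$ by $(a\,b\,c)$ and move it past this step. The circuit then begins
$$(a\Rightarrow b)\,[c,b]^3=(a\Rightarrow b\Rightarrow c\to b).\qquad∎$$

## 5. Light walks

Write $\langle a_0a_1\cdots a_l\rangle$ for the light walk $a_0\to a_1\to\dots\to a_l$. A *pair* is a circuit $P_{ab}=\langle aba\rangle$. Pairs commute with all words. Since $g\bar g\sim\bar gg$, a word $g\bar g$ is determined up to equivalence by its support.

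Rule (A) with $u=[b,c]$ reads
$$\langle abcd\rangle\sim\langle ad\rangle\,P_{bc}\qquad(a\ne d). \tag{2}$$

This yields an exchange rule, in which $a=c$ is allowed. If $x\notin\{a,b,c\}$, then
$$\langle abc\rangle\,P_{xy}\sim\langle axc\rangle\,P\quad\text{for some pair }P. \tag{3}$$
To see this, we may assume $y\ne b$, since Lemma 1(b) lets us conjugate $P_{xb}$ by $[a,b]$ into $P_{xa}$. Then two applications of (2) give
$$\langle abc\rangle P_{xy}\sim\langle abyxc\rangle\sim\langle axc\rangle P_{by}.$$

**Lemma 6.** *Fix $k\ge 0$ and a nonempty word $u$ whose letters all move $0$. All words $uP_1\cdots P_k$ with support $\Omega$, where the $P_i$ are pairs, are equivalent.*

*Proof.* We induct on $k$, the case $k=0$ being trivial. It suffices to turn one of the pairs into a pair depending only on $u$, while keeping the others pairs. We can then absorb it into $u$.

Let $[a,b]$ be the first letter of $u$, and let $X$ be the set of vertices outside the support of $u$. The alternating group $G(u)$ is transitive on the subsets of any given size of that support. By Lemma 1(b), we may conjugate any one pair by an element of $G(u)$.

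- If $X=\emptyset$, conjugate $P_1$ to $P_{ab}$.
- If $X=\{x\}$, some pair contains $x$. Conjugate it to $P_{ax}$.
- Otherwise let $x,z$ be the two least elements of $X$. Some pair contains $z$, say $\langle zcz\rangle$. If $c\ne x$, another pair contains $x$, and (3) replaces $c$ by $x$. Either way we obtain $P_{zx}$. ∎

**Proposition 7.** *Let $n\ge5$. Any two light walks from $1$ to $2$ that have the same length and visit all vertices are equivalent.*

*Proof.* Write such a walk, up to equivalence, as $uP_1\cdots P_k$, where $k\ge0$ and $u$ is a light walk from $1$ to $2$ that is as short as possible. Every vertex not on $u$ lies in one of the pairs.

Suppose $u$ has at least three steps. By (2) and minimality, its vertex sequence has period 3. Its endpoints differ, so it has at least four steps: $u=\langle abcab\cdots\rangle$. There are $n-1\ge4$ vertices, so some vertex $x$ is not on $u$. By (3) we can replace $u$ by $\langle axcab\cdots\rangle$. Now (2) shortens $\langle xcab\rangle$, a contradiction.

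Hence $u=\langle12\rangle$ or $u=\langle1b2\rangle$, according to the parity of the original length. In the second case, if $b\ne3$, use (3) to make $b=3$. Now $u$ and $k$ depend only on the length, and Lemma 6 applies. ∎

## 6. Proof of Theorem A

**At most two orbits.** By Proposition 5, any $w\in\mathrm{Ni}(n,r)$ is equivalent to a circuit with $\varepsilon\in\{0,1\}$ heavy steps. Rotate it so that the heavy step, if there is one, comes last. Since $A_n$ is 3-transitive, Lemma 1(b) lets us keep the centre $0$ and make the last step go from $2$ to $1$. What precedes that step is a light walk from $1$ to $2$, of length $r-1-\varepsilon$, through all the vertices. By Proposition 7, $\varepsilon$ determines the braid orbit.

**The lifting invariant.** Work in the Clifford algebra with anticommuting generators $e_0,\dots,e_{n-1}$ of square 1. The unit vector $t_a=(e_0-e_a)/\sqrt2$ lifts the reflection $(0\,a)$, so $\tau=t_at_b$ lifts $[a,b]$. We have
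$$\tau+\tau^{-1}=t_at_b+t_bt_a=1,$$
so $\tau^3=-1$. The order 3 lift of $[a,b]$ is therefore $-t_at_b$. A heavy step from $a$ to $b$ contributes $(-\tau)^{-2}=-t_at_b$ as well. Around a circuit with $r-\varepsilon$ steps these factors telescope, giving
$$s(w)=(-1)^{r-\varepsilon}. \tag{4}$$
Thus $s$ determines $\varepsilon$, and hence the orbit.

**Existence.** A circuit through all $n-1$ vertices needs at least $n-1$ steps. Every such number of steps occurs: start from $\langle1\,2\cdots(n-1)\,1\rangle$ and repeatedly replace a step $a\to b$ by $a\to c\to b$. Any one step may then be made heavy. So $\varepsilon$ occurs in $\mathrm{Ni}(n,r)$ exactly when $r-\varepsilon\ge n-1$. For $r=n-1$ there is one orbit, with $s=(-1)^{n-1}$. For $r\ge n$ there are two, with opposite values of $s$.

**Inner and absolute classes.** Each orbit $O\subset\mathrm{Ni}(n,r)$ is stable under conjugation by $A_n$, by Lemma 1(b). It is also stable under conjugation by $(1\,2)$, which takes a circuit to a circuit with the same $\varepsilon$. So the braid orbits on $\mathrm{Ni}(n,r)$, $\mathrm{Ni}(n,r)/A_n$ and $\mathrm{Ni}(n,r)/S_n$ correspond bijectively. This proves parts 1 and 2.

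The centraliser of $A_n$ in $S_n$ is trivial, so $S_n$ acts freely on $O$. Hence $O/A_n\to O/S_n$ is two-to-one, which proves part 3. ∎

## 7. Proof of Theorem B

Proposition 5 and formula (4) hold for $n=4$. Walks now run on a triangle, with positive letters $[1,2]$, $[2,3]$ and $[3,1]$. Conjugation by $(1\,2)$ exchanges $p$ and $q$ and preserves $\varepsilon$, so we may assume $p\ge q$.

Take a light walk from $a$ to $b\ne a$ through all three vertices, and repeatedly move backtracks $\langle xyx\rangle$ to the end as pairs. What remains is a nonempty walk going round the triangle in one direction. It is determined by $a$ and the type of the original walk. By Lemma 6, *such light walks are determined up to equivalence by their endpoints and their type.*

Now take a circuit in $\mathrm{Ni}(4,r)$ of type $(p,q)$ with $\varepsilon\le1$ heavy steps. We may rotate it and conjugate it by powers of $(1\,2\,3)$.

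If it has a heavy step, we can make the letters of that step positive. Otherwise we may assume the circuit is $1\Rightarrow2$ followed by a light walk with $p-q+2\ge2$ more positive than negative letters. After the backtracks of this walk are removed, the circuit begins $1\Rightarrow2\to3\to1$. By (B) and a rotation,
$$(1\Rightarrow2\to3\to1)\sim[3,2][2,1][3,1][3,1]\sim(1\Rightarrow3\to2\to1).$$
Make this substitution and reinsert each pair $P_{xy}$ at a visit to $x$. The heavy step now has positive letters.

We may therefore assume that the last step is $1\Rightarrow3$ if $\varepsilon=1$. If $\varepsilon=0$, we may assume it is $3\to1$, since $p>0$. In either case the rest is a light walk through all three vertices, with known distinct endpoints and known type. So $(p,q)$ and $\varepsilon$ determine the orbit, and by (4) the invariant $s$ separates the two values of $\varepsilon$.

For existence, write $p=q+3j$ and $\Delta=\langle1231\rangle$. The following circuits have type $(p,q)$.

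| | $j\ge1$ | $j=0$ (so $q\ge2$) |
|---|---|---|
| $\varepsilon=0$ | $\Delta^jP_{13}^{\,q}$ | $P_{12}P_{13}^{\,q-1}$ |
| $\varepsilon=1$ | $(1\to2\Rightarrow1)\,\Delta^{j-1}P_{13}^{\,q}$ | $(1\Rightarrow2\to3\to1)\,P_{13}^{\,q-2}$ |

They visit all three vertices, except when $r=3$ and $\varepsilon=1$. In that case no circuit does, as it has only two steps. This gives the stated numbers of orbits, and $s=-1$ when $r=3$.

Finally, conjugation by $A_4$ preserves each orbit, and conjugation by $S_4$ preserves $s$. So the counts for inner and absolute classes are the same. ∎
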